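\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}

\title{Sharp counting of rectangle-free sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given subgroups $H,K$ of a finite abelian group $G$, we count the $t$-subsets of $G$ with no rectangle $\{x,x+a,x+b,x+a+b\}$, $a\in H$, $b\in K$. Ru\'e, Serra and Vena proved that such sets are exponentially rare above a threshold. We give upper bounds whose leading constants are optimal, together with matching constructions. A Poisson formula holds up to an explicit size. Beyond it, when $H\cap K$ is trivial, the count is matched by mixtures of random and algebraic sets, and finally by blow-ups of affine planes, which give it up to a factor $(1+o(1))^t$.
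\end{abstract}

\maketitle

\section{Introduction}

Extremal theorems in additive combinatorics usually have counting and sparse random counterparts. The transference theorems of Conlon and Gowers \cite{CG} and of Schacht \cite{Sch}, and the container theorems of Balogh, Morris and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST}, locate the size above which configuration-free sets become exponentially rare. Ru\'e, Serra and Vena \cite{RSV} carried this theory over to configurations defined by group homomorphisms. Their leading example is the following.

Let $G$ be an abelian group of order $n$, with subgroups $H$ and $K$ of orders $h\le k$. A \emph{rectangle} is a set $\{x,x+a,x+b,x+a+b\}$ of four distinct elements with $a\in H$ and $b\in K$. A set is \emph{free} if it contains no rectangle, and $N(t)$ is the number of free $t$-sets. Under a hypothesis which amounts to $k\le h^2$, \cite[Theorem 1.1]{RSV} states that $N(t)\le\binom{2\delta n}{t}$ for each small fixed $\delta$, provided that $h$ is large and $t\ge C(\delta)n(hk)^{-1/3}$.

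Two cases have a long history. If $G=H\oplus K$, the free sets are the $C_4$-free subgraphs of $K_{h,k}$. If $H=K=G$, they are the weak Sidon sets. Building on Kleitman and Winston \cite{KW}, graphs without $C_4$ and with a given number of edges were counted by Kohayakawa, Kreuter and Steger \cite{KKS} and by Morris and Saxton \cite{MS}. Sidon sets of integers of given size were counted by Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS}. These bounds lose constant factors in the exponent or in its base. Sharp constants have recently been found at the two ends of the range. Yang \cite{Y1,Y2} determined the logarithms of the total numbers of $C_4$-free graphs and of Sidon sets. Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS} and Kwan and Pham \cite{KP} treated non-existence probabilities in the critical regime, which here means that $t$ is of order $n(hk)^{-1/3}$.

Our main contribution is to obtain sharp constants between these two ends, for general $G$, $H$ and $K$. Asymptotic notation refers to a sequence of quadruples $(G,H,K,t)$. Let $D=H\cap K$, $d=|D|$ and $\iota=|\{x\in D:2x=0\}|$, and put
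\[
\rho=\frac tn,\qquad u=\rho^2k,\qquad L=\log(\rho k),\qquad \lambda=\frac{\rho^3hk}{\omega}.
\]
The constant $\omega$ accounts for the symmetries of a rectangle. \emph{One may always take $\omega=6$. One may take $\omega=2$ if $\iota=k^{o(1)}$, and $\omega=1$ if in addition $d=o(h)$.} Free sets with $\rho h\ge2$ have $u\le6$ (Section~\ref{s.sys}), so $u$ measures the distance from the extremal scale. For $0\le\theta\le1$ define
\[
c(\theta)=\max_{0<\sigma\le1}\ e\sigma\exp\int_0^1\log\big((1-s\sigma)(1-s\theta\sigma)\big)\,ds .
\]
Numerically, $c(0)=1.196\ldots$ and $c(1)=0.749\ldots$.

\begin{theorem}[Rectangles in abelian groups]\label{t.main}
Suppose that $\lambda$ is bounded away from $0$ and that $u\to0$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda\le L$, then
\[
N(t)\le\binom nt\exp\Big(-\big(\tfrac14+o(1)\big)\lambda t\Big).
\]
\item If $\lambda\ge L$, then
\[
N(t)\le u^{-t}\exp\Big(\big(\tfrac34+o(1)\big)(L^4/\lambda)^{1/3}\,t+O(t)\Big).
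\]
\item If $\lambda/L^4\to\infty$ and $\iota u\to0$, then
\[
N(t)\le\Big(\frac{c(\theta)+o(1)}{u}\Big)^t
\]
with $\theta=0$. If $du\to0$ and $h/k$ converges, this holds with $\theta=\lim h/k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Matching lower bounds]\label{t.sharp}
Equality holds in Theorem~\ref{t.main}
\begin{itemize}
\item in (i), if $u\le L^{-11}$ and either $\omega=1$, or $H=K$ and $\omega=2$, or $H=K$ is an elementary abelian $2$-group and $\omega=6$;
\item in (ii), if $\omega=1$, $du\to0$ and $k\le h^2/(\log h)^{36}$;
\item in (iii), with $\theta=\lim h/k$, if $du\to0$.
\end{itemize}
\end{theorem}

In particular, the transition points $\lambda=L$ and $\lambda\asymp L^4$ are genuine. For trivial $H\cap K$ we obtain a single formula, valid up to the largest free sets.

\begin{corollary}[The whole range]\label{c.all}
Let $H\cap K=\{0\}$, $h\to\infty$ and $k\le h^2/(\log h)^{36}$. If $\lambda=\rho^3hk$ is bounded away from $0$ and $N(t)>0$, then
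\[
\log\frac{N(t)}{\binom nt}=-(1+o(1))\,t\int_0^1\min\{\lambda\tau^3,L\}\,d\tau .
\]
\end{corollary}

For instance, a random $t$-edge subgraph of $K_{m,m}$ with $t\ge m^{4/3}$ is $C_4$-free with probability $\exp(-(1+o(1))t^4/(4m^4))$ up to $t=m^{4/3}(\frac13\log m)^{1/3}$, and this formula fails at every larger constant multiple of that size. Similarly, in any abelian group of odd order $n$, a random $t$-set with $n^{1/3}\le t\le(\frac23n\log n)^{1/3}$ is a weak Sidon set with probability $\exp(-(1+o(1))t^4/(8n))$.

We also record a non-asymptotic bound. It contains \cite[Theorem 1.1]{RSV}, with $C(\delta)=O((\log1/\delta)^{1/3})$.

\begin{proposition}[Uniform bound]\label{p.unif}
There are absolute constants $c,C>0$ such that, if $\rho^3hk\ge C$ and $\rho h\ge C$, then $N(t)\le\binom nt\exp(-ct\min\{\rho^3hk,\log k\})$.
\end{proposition}

For the upper bounds we reveal a random free set in a random order and measure the information that one element gives about another. The process is a form of the localization of Chen and Eldan \cite{CE}, and the use of conditioning and entropy is close to that of Kozma and Samotij \cite{KS}. Part (iii) uses Yang's idea \cite{Y1,Y2} that pairs of large codegree form mutually exclusive groups which should be counted separately.

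The paper is organized as follows. Section~\ref{s.pre} collects the probabilistic tools. Section~\ref{s.sys} introduces the notation for rectangles and proves Proposition~\ref{p.unif}. Theorem~\ref{t.main} is proved in Section~\ref{s.main}. Section~\ref{s.ex} gives the constructions for Theorem~\ref{t.sharp} and Corollary~\ref{c.all}. Section~\ref{s.further} lists what remains open.

\section{Preliminaries}\label{s.pre}

Logarithms are natural, and $\psi(r)=r\log r-r+1$. We write $p(S)=\sum_{x\in S}p(x)$ and $p^S=\prod_{x\in S}p(x)$, and abbreviate $F\cup\{x\}$ to $F\cup x$. We pass to subsequences freely. The hypotheses of Theorem~\ref{t.main} imply $\rho h=\omega\lambda/u\to\infty$ and $\frac13\log k-O(1)\le L\le\frac12\log k$.

\begin{lemma}[Weighted Janson inequality, see \cite{RW}]\label{l.janson}
Let $B$ be a random set whose elements are chosen independently, and give some nonempty sets $e$ weights $c_e>0$. Let $\mu=\sum_ec_e\P(e\subset B)$ and $\Delta=\sum_{e\cap e'\ne\emptyset}c_ec_{e'}\P(e\cup e'\subset B)$, including the terms $e=e'$. Then $B$ contains none of these sets with probability at most $\exp(-\mu^2/(2\Delta))$.
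\end{lemma}

The next lemma is a finite version of a known variational formula \cite{BDM,KL}.

\begin{lemma}\label{l.var}
Let $g:2^G\to[0,\infty)$. Let $(B_\tau)_{0\le\tau\le1}$ start at $\emptyset$ and grow by one element at a time, with $x\notin B_\tau$ being added at a bounded rate $r_\tau(x)$ with respect to some filtration. Then
\[
\E\log g(B_1)+\E\int_0^1\sum_xr_\tau(x)\log\frac e{r_\tau(x)}\,d\tau\le\log\sum_Ag(A).
\]
\end{lemma}

\begin{proof}
By approximation we may assume $g>0$. Let
\[
V_\tau(F)=\sum_{A\supset F}g(A)(1-\tau)^{|A\setminus F|},
\]
so that $\partial_\tau V_\tau(F)=-\sum_{x\notin F}V_\tau(F\cup x)$. With $v(x)=V_\tau(B_\tau\cup x)/V_\tau(B_\tau)$, the drift of $\log V_\tau(B_\tau)$ is $\sum_{x\notin B_\tau}(r\log v-v)\le\sum_x(r\log r-r)$. Now integrate. Equality holds if $r=v$.
\end{proof}

Let $Z(z)=\sum_tN(t)z^t$, so that $N(t)\le Z(z)z^{-t}$. Choose a free set $A$ with probability $z^{|A|}/Z(z)$, and write $t_z=\E|A|=\rho_zn$. Then $\rho_z$ increases with $z$, and $\log Z(z)=n\int_0^z\rho_y\,dy/y$.

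Give the elements of $A$ independent uniform marks in $[0,1]$, and let $F_\tau$ consist of those with mark at most $\tau$. Define $V_\tau$ as above, with $g(A)=z^{|A|}$ for free $A$ and $g(A)=0$ otherwise. For free $F$ and distinct $x,y\notin F$ let
\[
p_F(x)=\frac{V_\tau(F\cup x)}{V_\tau(F)},\qquad q_F(x,y)=\frac{V_\tau(F\cup x\cup y)}{V_\tau(F)}=p_F(x)\,p_{F\cup x}(y),
\]
and let these be $0$ in all other cases. We write $p_\tau,q_\tau$ when $F=F_\tau$. Since $\P(F_\tau=F)=\tau^{|F|}V_\tau(F)/Z(z)$, we have
\begin{equation}\label{e.mecke}
\P(F_\tau=F\cup x)=\tau\,p_F(x)\,\P(F_\tau=F)\qquad(x\notin F).
\end{equation}
Given the past, the probability of $A\supset F_\tau$ is proportional to $g(A)(1-\tau)^{|A\setminus F_\tau|}$. Hence, for distinct $x,y$,
\begin{align}
(1-\tau)p_\tau(x)&=\P(x\in A\setminus F_\tau\mid F_\tau),\notag\\
(1-\tau)^2q_\tau(x,y)&=\P(x,y\in A\setminus F_\tau\mid F_\tau),\label{e.cond}
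\end{align}
and $x$ joins $F_\tau$ at rate $p_\tau(x)$. Moreover
\begin{align*}
p_\tau(x)&=z\,\P(x\notin A,\ A\cup x\text{ is free}\mid F_\tau),\\
q_\tau(x,y)&=z^2\,\P(x,y\notin A,\ A\cup x\cup y\text{ is free}\mid F_\tau).
\end{align*}
So $p_\tau\le z$ and $q_\tau\le z^2$ are martingales, and $p_0\equiv\rho_z$ by translation invariance. Define
\[
\Phi(\tau)=\E\sum_xp_\tau(x)\log\frac z{p_\tau(x)},\qquad
\Psi(\tau)=\E\sum_{x,y}p_\tau(x)p_\tau(y)\,\psi\Big(\frac{q_\tau(x,y)}{p_\tau(x)p_\tau(y)}\Big).
\]
The second sum is over ordered pairs, including $x=y$.

\begin{lemma}\label{l.flow}
We have $\Phi(0)=t_z\log(z/\rho_z)$, $\Phi(1)=0$, $\Phi'=-\Psi$ and
\begin{equation}\label{e.Z}
\log Z(z)=t_z+\int_0^1\Phi=t_z\log\frac{ez}{\rho_z}-\int_0^1(1-\tau)\Psi(\tau)\,d\tau .
\end{equation}
Furthermore, for $0<\alpha\le1$ and $y>0$,
\begin{equation}\label{e.tail}
\int_0^\alpha\Phi\le\log Z(\alpha z),\qquad
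\int_0^1\E\sum_{x:\,p_\tau(x)\le y}p_\tau(x)\log\frac y{p_\tau(x)}\,d\tau\le\log Z(y).
\end{equation}
\end{lemma}

\begin{proof}
The values of $p_1$ are $0$ and $z$, so $\Phi(1)=0$. When $y$ arrives, the martingale $p_\tau(x)$ jumps to $q_\tau(x,y)/p_\tau(y)$. Hence the drift of $p_\tau(x)\log p_\tau(x)$ is the sum over $y$ appearing in $\Psi$, which gives $\Phi'=-\Psi$. The case of equality in Lemma~\ref{l.var} gives \eqref{e.Z}. For \eqref{e.tail}, apply Lemma~\ref{l.var} to $F_{\alpha\tau}$ with the weight $(\alpha z)^{|A|}$ on free sets. Then apply it, with the weight $y^{|A|}$, to the set of those elements $x$ that arrive while $p_\tau(x)\le y$.
\end{proof}

\section{Systems of rectangles}\label{s.sys}

We call the cosets of $K$, $H$ and $D$ \emph{rows}, \emph{columns} and \emph{cells}. A \emph{cherry} is an ordered pair $(x,x+a)$ with $0\neq a\in H$, and its \emph{class} is $(x+K,a)$. There are at most $nh/k$ classes. Two disjoint cherries in one class form a rectangle, and a cherry meets at most two others of its class. So a free set contains at most three cherries of each class. This gives $t(\rho h-1)\le3nh/k$, and hence $u\le6$ if $\rho h\ge2$.

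For $x'-x\in K$, the \emph{difference bundle} through $(x,x')$ is $\{(x+a,x'+a):a\in H\}$. If $H\subset K$, we also use the \emph{sum bundle} $\{(x+a,x'-a):a\in H\}$. Two disjoint pairs of distinct elements from one bundle form a rectangle. As before, a free set contains at most three pairs of distinct elements from each bundle.

A \emph{frame} of a rectangle is a triple $(x,a,b)$ defining it. It splits the six pairs of the rectangle into two \emph{$H$-sides}, two \emph{$K$-sides} and two \emph{diagonals}. It is \emph{regular} if $b\notin D$ or $2b\ne0$.

\begin{lemma}\label{l.frames}
A rectangle has at most $24$ frames and at most $8$ regular frames. It has only $4$ frames if it has a regular frame with $a\notin D$.
\end{lemma}

\begin{proof}
A frame is determined by $x$ and by the roles of the three perfect matchings of the rectangle. Fix a regular frame. Its $H$-sides can be the diagonals of another frame only if $2b=0$, and its $K$-sides only if $2a=0$. If $a\notin D$, all frames have the same $K$-sides. If $b\notin D$, all frames have the same $H$-sides. Together with regularity, this fixes all three roles when $a\notin D$, and at least one role when $b\notin D$. Finally let $a,b\in D$, so that $2b\neq0$. Then all frames have the same diagonals if $2a\ne0$, and all regular frames have the same $H$-sides if $2a=0$.
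\end{proof}

For a subgroup $H'\le H$ of order $h'$, let $Y(H')$ be the expected number of cherries $(x,x+a)$ in $A$ with $a\in H'$. By \eqref{e.cond} and Jensen's inequality,
\begin{equation}\label{e.second}
\E\sum_{C\in G/H'}\big((1-\tau)p_\tau(C)+|F_\tau\cap C|\big)^2\le t_z+Y(H').
\end{equation}
For a class $\pi=(x+K,a)$, put $C_F(\pi)=\sum_{f\in F\cap(x+K)}p_F(f+a)$. The following lemma is a form of the argument of Kleitman and Winston.

\begin{lemma}\label{l.kw}
For $0<\tau<1$, summing over the classes with $a\in H'$, we have
\[
\E\sum_\pi C_{F_\tau}(\pi)^2\le3\Psi(\tau)+z\tau Y(H'),\qquad
\tau Y(H')\le\frac{znh'}k+\sqrt{\frac{3\Psi(\tau)nh'}k}.
\]
\end{lemma}

\begin{proof}
By \eqref{e.cond}, $\E\sum_\pi C_{F_\tau}(\pi)=\tau Y(H')$. Expand the squares. The terms with $f=f'$ contribute at most $z\tau Y(H')$. In a nonzero term with $f\ne f'$, the elements $x=f+a$ and $x'=f'+a$ complete a rectangle with $f,f'$, so $q_\tau(x,x')=0$. Each $(x,x')$ occurs at most three times, since $(f,f')$ lies in its difference bundle. As $\psi(0)=1$, the first bound follows. The second follows from it by the Cauchy--Schwarz inequality.
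\end{proof}

By Lemma~\ref{l.flow}, some $\tau\in[1/2,1)$ has $\Psi(\tau)\le2t_z\log(z/\rho_z)$. Also $Y(H)\ge t_z(\rho_zh-1)$. So Lemma~\ref{l.kw} shows that
\begin{equation}\label{e.occ}
\rho_zh\le2,\qquad\text{or}\qquad\rho_z^2k\le8z,\qquad\text{or}\qquad\rho_z^3hk\le384\log(z/\rho_z).
\end{equation}
For $z\le6$ and $k\ge2$ it follows, with absolute implied constants, that
\begin{align}
\rho_z&=O\Big(\sqrt{z/k}+\frac1h+\Big(\frac{\log k}{hk}\Big)^{1/3}\Big),\label{e.occ2}\\
\log Z(z)&=O\Big(n\sqrt{z/k}+\frac{n\log k}h+n\Big(\frac{\log^4k}{hk}\Big)^{1/3}\Big).\label{e.apriori}
\end{align}
Here \eqref{e.apriori} is obtained by integrating \eqref{e.occ2}, using $\rho_y\le y$ for $y\le k^{-2}$.

\begin{proof}[Proof of Proposition~\ref{p.unif}]
Let $M=\min\{\rho^3hk,\log k\}$ and $z=\rho e^{4cM}$. We have $\rho k\ge(Ck)^{1/3}$. For small $c$ and large $C$, each alternative in \eqref{e.occ} therefore forces $\rho_z\le\rho/2$. By \eqref{e.Z}, $\log Z(z)\le\frac t2\log(2ez/\rho)$. Since $\binom nt\ge\rho^{-t}$, we get $N(t)/\binom nt\le(2e\rho/z)^{t/2}\le e^{-cMt}$.
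\end{proof}

\section{Main tools and proof}\label{s.main}

\subsection{The Poisson range}

\begin{proposition}\label{p.poisson}
Fix $\varepsilon>0$. Let $t=t_z$, and define $\rho,u,\lambda$ from it. If $\lambda$ is bounded away from $0$, $u\to0$ and $z\rho h\le k^{-\varepsilon}$, then
\[
\log Z(z)\le t\log(ez/\rho)-\big(\tfrac14+o(1)\big)\lambda t .
\]
\end{proposition}

\begin{proof}
By \eqref{e.Z} and Fatou's lemma, it suffices to show that $\Psi(\tau)\ge(3\tau^2-o(1))\lambda t$ for each fixed $\tau\in(0,1)$. We may assume $\Psi(\tau)\le3\lambda t$. Since $z=O(k^{-\varepsilon}u)$ and $unh/k=t\rho h$, Lemma~\ref{l.kw} gives
\begin{equation}\label{e.C2}
Y(H)=O(t\rho h),\qquad\E\sum_\pi C_{F_\tau}(\pi)^2=O(\lambda t).
\end{equation}

\emph{Weighting the frames.} Write $F=F_\tau$ and $p=p_F$. Let $\tilde p$ equal $p$ on the columns $C$ with $p(C)+|F\cap C|\le k^{\varepsilon/2}\rho h$, and $0$ elsewhere. By \eqref{e.second}, $\E\tilde p(G)=(1-o(1))t$. Let $W(\pi)=\sum_{(x,y)\in\pi}\tilde p(x)\tilde p(y)$. By the Cauchy--Schwarz inequality over the columns, $\E\sum_\pi W(\pi)\ge(1-o(1))t\rho h$.

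Put $m_a=4\omega$, except that $m_a=8$ if $\omega=1$ and $a\in D$. Use all frames if $\omega=6$, and only regular frames otherwise. A frame $(x,a,b)$ of a rectangle $e$, with $\pi=(x+K,a)$, receives the weight
\[
m_a^{-1}\min\{1,4u/W(\pi)\}\;\tilde p^{\,e}.
\]
By Lemma~\ref{l.frames}, the frames of $e$ have total weight at most $p^e$.

At most $3$ values of $b$ are excluded if $\omega=6$, and at most $\iota+3$ otherwise. So the frames of the class $\pi$ have total weight at least
\[
\frac{W(\pi)\min\{W(\pi),4u\}}{m_a}-o(u)W(\pi)\ \ge\ \Big(\frac{2u}{4\omega}-o(u)\Big)W(\pi)-\frac{u^2m_a}{(4\omega)^2}.
\]
The sum of $m_a$ over all classes is at most $(4\omega+o(1))nh/k$. Hence the expected total weight is at least $(\frac14-o(1))\lambda t$.

The frames with a given pair $\{x,y\}$ as an $H$-side have weight $O(u)p(x)p(y)$. Those with it as a $K$-side or a diagonal have weight $O(k^{-\varepsilon/2})p(x)p(y)$. Indeed, a third element ranges over the column of $x$, and the fourth is then determined and contributes at most $z$.

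\emph{Removing correlated frames.} Fix $\beta\in(0,1)$. A pair is \emph{bad} for a set $F'$ if $q_{F'}(x,y)<(1-\beta)p_{F'}(x)p_{F'}(y)$. Then
\begin{equation}\label{e.bad}
\E\sum_{\{x,y\}\text{ bad for }F_\tau}p_\tau(x)p_\tau(y)\le\Psi(\tau)/\psi(1-\beta)=O(\lambda t).
\end{equation}
So the frames containing a bad pair for $F$ have expected weight $o(\lambda t)$, and we discard them.

Next we discard the remaining frames in which, for some $f\in e$, a pair in $e\setminus f$ is bad for $F'=F\cup f$. We claim that these too have expected weight $o(\lambda t)$. Since $p_{F'}(y)\ge(1-\beta)p(y)$ for $y\in e\setminus f$, \eqref{e.mecke} gives
\[
\P(F_\tau=F)\,p^e=O\big(\P(F_\tau=F')\,p_{F'}^{\,e\setminus f}\big).
\]
We sum over $F'$ instead of $F$. Let $\{f,f'\}$ be the $H$-side containing $f$, and let $\pi$ be the class of $(f,f')$. There are three cases.
\begin{itemize}
\item The bad pair contains $f'$. Given $F'$ and this pair, there are $O(k^{\varepsilon/2}\rho h)$ choices of $f\in F'$ in the column of $f'$, and the fourth element contributes $O(z)$. By \eqref{e.bad} the total is $O(k^{-\varepsilon/2}\lambda t)$.
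\item The bad pair is the other $H$-side and $C_{F'}(\pi)\le\sqrt u$. This pair determines $\pi$ up to orientation, and the sum over $(f,f')$ is at most $C_{F'}(\pi)$. By \eqref{e.bad} the total is $O(\sqrt u\,\lambda t)$.
\item We have $C_{F'}(\pi)>\sqrt u$. Given $F,f,f'$, the frames have weight $O(u)p(f)p(f')$. By \eqref{e.mecke} and \eqref{e.C2} the total is
\[
O(u)\,\E\sum_\pi C_{F_\tau}(\pi)\mathbf 1[C_{F_\tau}(\pi)>\sqrt u]=O(\sqrt u\,\lambda t).
\]
\end{itemize}
This proves the claim.

\emph{Counting conflicts.} Take $F$, a rectangle $e$ with a surviving frame of positive weight, and one of the $12$ ordered pairs $(x,x')$ in $e$. Write $e=\{f,f',x,x'\}$ and $F''=F\cup f\cup f'$. Then $q_{F''}(x,x')=0$, and by \eqref{e.mecke}
\[
\P(F_\tau=F'')\,p_{F''}(x)p_{F''}(x')\ge\tau^2(1-\beta)^5\,\P(F_\tau=F)\,p^e .
\]
The triple $(F'',x,x')$ determines $F$ and $e$. Indeed, $f$ and $f'$ are exactly the elements of $F''$ whose deletion makes $F''\cup x\cup x'$ free, because $\{x,x'\}$ is bad for neither $F\cup f$ nor $F\cup f'$. Therefore $\Psi(\tau)\ge12\tau^2(1-\beta)^5(\frac14-o(1))\lambda t$. Let $\beta\to0$.
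\end{proof}

\subsection{The structured range}

\begin{proposition}\label{p.struct}
Let $T=n\sqrt{z/k}$, $\ell=Th/n$ and $\Lambda=z\ell$. If $\iota z\to0$ and $\Lambda/\log^4k\to\infty$, then
\[
\log Z(z)\le\big(2\sqrt{c(\theta)}/e+o(1)\big)T
\]
with $\theta=0$. If $dz\to0$ and $h/k$ converges, this holds with $\theta=\lim h/k$.
\end{proposition}

\begin{proof}
If $h/d$ is bounded, replace $H$ by $D$. This can only increase $Z$, and it changes $\Lambda$ by a bounded factor. We are then in one of two cases: (A) $d=o(h)$, or (B) $H\subset K$. If $dz\to0$, we are in case (A) from the start, since $hz\ge\Lambda$.

Write $t=t_z$. By \eqref{e.apriori}, for an absolute constant $C$,
\begin{equation}\label{e.small}
\log Z(y)\le(C\sqrt{y/z}+o(1))T\qquad(y\le z).
\end{equation}
In particular $t\le(C+o(1))T$. We may assume $t/T\to\chi>0$. Otherwise, $\log Z(z)\le t\log(1/\varepsilon)+\log Z(\varepsilon z)$ for every $\varepsilon\in(0,1)$ gives $\log Z(z)=o(T)$.

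Let $\xi=1/\Lambda+\iota z$, with $d/h$ added in case (A). Put $\delta=1/\log(1/\xi)$ and $\gamma=\xi^{1/8}$. A nonnegative quantity is \emph{negligible} if its expectation is $O(\xi^cT)$ for some fixed $c>0$. This property survives multiplication by fixed powers of $1/\delta$. Note that $znh/k=T\ell$.

\smallskip
\emph{Step 1: choosing a time.} Fix a small $\alpha>0$; implied constants may depend on it until Step 7. We have $\Phi(\alpha)=O(T)$. By Markov's inequality, \eqref{e.small}, and \eqref{e.tail} with $y=\sqrt\delta z$, some $\tau_0\in[\alpha,2\alpha]$ satisfies
\begin{gather}
\Psi(\tau_0)=O(T),\qquad\Phi(\tau_0)-\Phi(\tau_0+\gamma)=O(\gamma T),\label{e.t0}\\
\E\sum_{x:\,p(x)<\delta z}p(x)\log\frac z{p(x)}=o(T).\label{e.t0b}
\end{gather}
From now on $p=p_{\tau_0}$ and $q=q_{\tau_0}$. We may assume that $\tau_0$ converges and that $\Phi(\tau_0)/t\to f\ge0$. Lemma~\ref{l.kw} and \eqref{e.second} give
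\begin{equation}\label{e.cols}
\E\sum_{\text{columns }C}p(C)^2=O(T\ell),\qquad\E\sum_{\text{cells }C}p(C)^2=O(\xi T\ell)\ \text{ in case (A)}.
\end{equation}

Call a bundle \emph{heavy} if the sum of $p(x)p(x')$ over it is at least $\sqrt\Lambda$. Let $R$ be the union of the heavy bundles; it is a symmetric relation. Put $\deg x=\sum_{(x,x')\in R}p(x')$. By \eqref{e.cond}, the sum of $q$ over any bundle is $O(1)$. By the convexity of $\psi$, a heavy bundle thus contributes at least half of its weight to the sum defining $\Psi(\tau_0)$. Each pair lies in at most two bundles, so
\begin{equation}\label{e.R}
\E\sum_xp(x)\deg x=O(T).
\end{equation}
Consequently the number of heavy bundles and $\sum_Rq$ are negligible.

\smallskip
\emph{Step 2: weighting the cherries.} Let $m(x)$ be the sum of the values $p(y)\ge\delta z$ over $y\in x+H$. Let $X$ be the set of $x$ with $p(x)\ge\delta z$ and $\delta\ell\le m(x)\le\ell/\delta$. By \eqref{e.cols}, the condition on $m$ removes expected $p$-mass $O(\delta T)$. Give each cherry $(x,y)$ in $X$ the weight $\nu(x,y)=p(x)p(y)/m(x)$. Both marginals of $\nu$ are at most $p$, and its total weight differs negligibly from $p(X)$. Moreover
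\begin{equation}\label{e.nu}
\delta^2z/\ell\le\nu(x,y)/p(x)\le z/(\delta\ell).
\end{equation}

In case (B), discard the cherries with $2x-y\in X$ or $2y-x\in X$. Their weight is negligible, for the following reason. If the sum bundle through $(x,x)$ is not heavy, the cherries $(x,y)$ with $2x-y\in X$ weigh at most $p(x)\delta^{-2}\Lambda^{-1/2}$. On the other hand, each heavy sum bundle contains at most $\iota$ pairs $(x,x)$, each with $p(x)\le z$. After this deletion, in case (B), the cherries of a class are pairwise disjoint and no class is its own reverse.

In both cases, we next discard the classes $\pi$ with $\nu(\pi)<\delta z/\ell$. They weigh at most $\delta T$ in total. To two remaining cherries $(x,y),(x',y')$ of a class $\pi$, give the weight
\begin{equation}\label{e.nu2}
\frac{\nu(x,y)\nu(x',y')}{\nu(\pi)}\le\frac{p(x)p(y)p(x')p(y')}{\delta^3\Lambda}.
\end{equation}
Call them \emph{linked} if the difference bundle through $(x,x')$ is heavy or, in case (B), the sum bundle through $(x,y')$ is heavy.

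\smallskip
\emph{Step 3: unlinked pairs have negligible weight.} Pairs of intersecting cherries weigh at most $3z\delta^{-2}p(G)$, which is negligible. In case (A), by \eqref{e.cols}, so is the weight of the pairs meeting a cell $C$ with $p(C)>\sqrt\xi\,\ell$. The other unlinked pairs form rectangles. Let $w(e)$ be the resulting weight of a rectangle $e$, and put $w_S=\sum_{e\supset S}w(e)$ and $\mu=\sum_ew(e)$. Then $w_{\{x\}}\le4p(x)$, and we claim that
\[
w_S=O(\delta^{-3}\sqrt\xi)\,p^S,\quad\text{and so}\quad w_S\le\gamma^3p^S,\qquad\text{for }2\le|S|\le4 .
\]
For $|S|\ge3$ this follows from \eqref{e.nu2}. If $S$ is one of the two cherries, use $\nu(x,y)\le p(x)p(y)/(\delta\ell)$. If $S$ is a $K$-side, or a diagonal in case (B), the opposite pair ranges over a bundle that is not heavy, and we use \eqref{e.nu2}. If $S$ is a diagonal in case (A), a third element ranges over one cell and the fourth contributes at most $z$. Since $z\sqrt\xi\,\ell/\Lambda=\sqrt\xi$, the claim follows.

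Condition on $F_{\tau_0}$. Let $B$ contain each $x$ independently with probability $\gamma p(x)/(1+\gamma p(x))$. Apply Lemma~\ref{l.janson} with $c_e=w(e)/p^e$. The mean is at least $\gamma^4\mu/16$, and
\[
\Delta\le\sum_{S\ne\emptyset}\gamma^{8-|S|}w_S^2/p^S\le27\gamma^7\mu .
\]
So $\P(B\text{ is free})\le e^{-c\gamma\mu}$ for an absolute $c>0$. Now apply Lemma~\ref{l.var} to the process $F_{\tau_0+\gamma s}\setminus F_{\tau_0}$, $0\le s\le1$, with the weight $(\gamma p)^A$ on free sets $A$. After taking expectations we get
\[
\int_{\tau_0}^{\tau_0+\gamma}\E\sum_xp_\tau(x)\log\frac{e\,p(x)}{p_\tau(x)}\,d\tau\le\gamma t-c\gamma\,\E\mu .
\]
By the martingale property the integrand equals $t+\Phi(\tau)-\Phi(\tau_0)$. Thus \eqref{e.t0} gives $\E\mu=O(\gamma T)$, as required.

\smallskip
\emph{Step 4: forming groups.} We partition the remaining cherries into at most $nh/k$ \emph{groups} $Q$, each of weight $\nu(Q)\ge\delta z/\ell$. Within a group, the first entries will be distinct and will lie in one row. We also require the following.
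\begin{itemize}
\item[($*$)] Give two cherries $(x,y),(x',y')$ of a group $Q$ the weight $\nu(x,y)\nu(x',y')/\nu(Q)$. Then the total weight of those with $(x,x')\notin R$ is negligible.
\end{itemize}
In case (A) the classes themselves will do, by Step 3.

In case (B), choose one class $\pi$ from each pair of mutually reverse classes. Choose a random \emph{anchor} $(x_0,y_0)\in\pi$ with probability proportional to $\nu$; expectations now include this choice. Let $(x,y)\in\pi$. If the difference bundle through $(x_0,x)$ is heavy, put $(x,y)$ in $Q_1$ and $(y,x)$ in $Q_2$. Otherwise do the opposite. If $(x,y)$ is linked to the anchor, then the first entry placed in $Q_1$ is an $R$-neighbour of $x_0$, and the one placed in $Q_2$ is an $R$-neighbour of $y_0$.

To check ($*$), we may ignore cherries that are not linked to their anchor, by Step 3. We may also ignore anchors with an entry of degree above $\Lambda^{1/8}$, by \eqref{e.R}. In each remaining failure, two cherries of $\pi$ contain respective elements $v,v'$ with $(v,v')\notin R$, both $R$-neighbours of an entry $v_0$ of the anchor. Neither bundle through $(v,v')$ is heavy. So by \eqref{e.nu2}, the pairs of cherries containing given $v,v'$ weigh $O(\delta^{-3}\Lambda^{-1/2})p(v)p(v')$. The anchor of a given class contains $v_0$ with probability at most $2\delta^{-2}p(v_0)$. Summing over $v,v',v_0$ gives $O(\delta^{-5}\Lambda^{-1/4})p(G)$, which proves ($*$).

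Finally, discard the groups with $\nu(Q)>z/(\delta^2\ell)$. By \eqref{e.nu}, the cherries of such a group whose first entry is an $R$-neighbour of a given $x$ carry at most a fraction $\delta\deg x$ of its weight. So by ($*$) and \eqref{e.R}, these groups have expected weight $O(\delta T)$.

Let $t'=\E\sum_Q\nu(Q)$ be the expected weight that remains. The losses outside $\{p<\delta z\}$ total $O(\delta T)$, and $\delta\log(1/\delta)\to0$. Together with \eqref{e.t0b}, this gives
\begin{equation}\label{e.kept}
t'=t-o(T),\qquad\E\sum_Q\sum_{(x,y)\in Q}\nu(x,y)\log\frac z{p(y)}\ge\Phi(\tau_0)-o(T).
\end{equation}

\smallskip
\emph{Step 5: the groups are large.} For $(x,y)\in Q$ let $\varphi_Q(x)=\sqrt{p(y)/m(x)}$, and let $\varphi_Q$ vanish elsewhere. Then $\nu(x,y)=p(x)\varphi_Q(x)^2$ and $\sum_Q\varphi_Q(x)^2\le1$. Identify $Q$ with its set of first entries, and put
\[
M_Q(\tau)=\sum_xp_\tau(x)\varphi_Q(x),\qquad M_Q=M_Q(\tau_0),\qquad\sigma_Q=M_Q^2/\nu(Q)\le p(Q).
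\]
Let $\bar\sigma=\E\sum_Q\nu(Q)\sigma_Q/t'$.

We average over the remaining cherries with the probability measure $\P\times\nu/t'$. Write $\log(z/p(y))=\log\varphi_Q(x)^{-2}+\log(z/m(x))$. Within $Q$, the mean of $1/\varphi_Q$ is $M_Q/\nu(Q)$. So the mean of $\log\varphi_Q^{-2}$ is at most $\log(\sigma_Q/\nu(Q))$. Overall, the means of $\sigma_Q$, $1/\nu(Q)$ and $1/m(x)$ are at most $\bar\sigma$, $nh/(kt')$ and $n/(ht')$. Jensen's inequality and \eqref{e.kept} now give $f-o(1)\le\log(\bar\sigma T^2/t'^2)$. That is,
\begin{equation}\label{e.sigma}
\bar\sigma\ge\sigma_0-o(1),\qquad\text{where }\sigma_0=\chi^2e^f .
\end{equation}

\smallskip
\emph{Step 6: the groups are exclusive.} The quantity $\Gamma=(z/\ell)\sum_Q\sum_{x,x'\in Q}q(x,x')$ is negligible. For pairs in $R$, use that $\sum_Rq$ is negligible and that $x$ lies in at most $\ell/(\delta^2z)$ groups. For the other pairs, use ($*$), together with $q(x,x')\le\delta^{-2}p(x)p(x')$ and $z/\ell\le\delta^{-6}\varphi_Q(x)^2\varphi_Q(x')^2/\nu(Q)$.

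Let $\K(x,x')=\sum_Q\varphi_Q(x)\varphi_Q(x')$. This kernel is at most $1$ and is supported on pairs in a common row. Fix $\tau\in(\lim\tau_0,1)$ and put $s=\tau-\tau_0$. Since $q_\tau$ is a martingale, $\E\sum\K q_\tau=\E\sum\K q\le\E\Gamma/\delta=o(T)$. For every $\kappa>0$ we have $\psi(r)\ge1-e^{-\kappa}-\kappa r$, and so
\begin{equation}\label{e.kernel}
\Psi(\tau)\ge(1-e^{-\kappa})\,\E\sum_QM_Q(\tau)^2-o(T).
\end{equation}
Let $J$ be the number of elements of $Q$ that arrive during $(\tau_0,\tau]$. For fixed $j>0$,
\[
M_Q(\tau)^2\ge2jM_QM_Q(\tau)(1-J)-j^2M_Q^2(1-J)^2 .
\]
Condition on $F_{\tau_0}$ and the anchors. By \eqref{e.cond}, with sums over $x,x'\in Q$,
\begin{align*}
\E[M_Q(\tau)(1-J)]&=M_Q-s\sum\varphi_Q(x)q(x,x'),\\
\E(1-J)^2&=1-s\,p(Q)+s^2\sum q(x,x').
\end{align*}
Both $\varphi_Q$ and $M_Q$ are at most $\delta^{-3}\sqrt{z/\ell}$, so the terms involving $q$ contribute $O(\delta^{-6}\Gamma)$ in all. Using $p(Q)\ge\sigma_Q$ and convexity, we obtain
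\[
\E\sum_QM_Q(\tau)^2\ge t'\bar\sigma\big(2j-j^2(1-s\bar\sigma)\big)-o(T).
\]
Insert \eqref{e.sigma}, optimize over $j$ and let $\kappa\to\infty$. This gives $\liminf\Psi(\tau)/t\ge\sigma_0/(1-s\sigma_0)$, where the right side means $\infty$ if $s\sigma_0\ge1$.

Suppose now that $dz\to0$ and $h/k\to\theta>0$. We repeat the construction at the same time $\tau_0$ with $H$ and $K$ interchanged. This replaces $T^2$ by $T^2k/h$, and hence $\sigma_0$ by $\theta\sigma_0$. It yields a kernel $\K'\le1$ supported on pairs in a common column. Both kernels are nonzero only on pairs in a common cell, and these pairs have expected $p_\tau\otimes p_\tau$-weight at most $dzt=o(T)$. So we may use $\min\{1,\K+\K'\}$ in \eqref{e.kernel}, and the two lower bounds add. In all cases,
\begin{equation}\label{e.psi}
\liminf\frac{\Psi(\tau)}t\ge\frac{\sigma_0}{1-s\sigma_0}+\frac{\theta\sigma_0}{1-s\theta\sigma_0}.
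\end{equation}

\smallskip
\emph{Step 7: integration.} Since $\int_{\tau_0}^1\Psi=O(T)$, the number $\sigma=(1-\lim\tau_0)\sigma_0$ is at most $1$. By \eqref{e.psi} and Fatou's lemma,
\[
\limsup\Phi(\tau)/t\le f+\log\big((1-s\sigma_0)(1-s\theta\sigma_0)\big).
\]
Let $I=\int_0^1\log((1-s\sigma)(1-s\theta\sigma))\,ds$, which lies in $[-2,0]$. Use \eqref{e.Z}, and bound $\int_0^{\tau_0}\Phi$ by \eqref{e.tail} and \eqref{e.small}. Since $0\le f=\log(\sigma/\chi^2)+O(\alpha)$, we get, with absolute implied constants,
\[
\limsup\frac{\log Z(z)}T\le\chi(1+f+I)+O(\sqrt\alpha)\le\chi\log\frac{c(\theta)}{\chi^2}+O(\sqrt\alpha).
\]
The maximum of $\chi\log(c/\chi^2)$ over $\chi>0$ is $2\sqrt c/e$. Let $\alpha\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

For (iii), take $z=e^2u/c(\theta)$. Then $T=et/\sqrt{c(\theta)}$ and $\Lambda\asymp\lambda$. Proposition~\ref{p.struct} gives $N(t)\le e^{2t+o(t)}z^{-t}$, as required.

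If $\lambda\ge L^5$, then \eqref{e.apriori} gives $\log Z(u)=O(t)$, which proves (ii). This argument needs only $u\le6$.

Now let $\lambda\le L^5$ and fix a small $\varepsilon>0$. Put
\[
\lambda_1=\min\{\lambda,(1-\varepsilon)L\},\qquad\rho_1=\rho(\lambda_1/\lambda)^{1/3},\qquad t_1=\rho_1n,\qquad z=\rho_1e^{\lambda_1}.
\]
Then $z\rho_1h\le\omega\lambda(\rho k)^{-\varepsilon}\le k^{-\varepsilon/4}$ and $\rho_1h\to\infty$. So \eqref{e.occ} gives $\rho_z=O(\rho_1)$. We claim that
\[
\log Z(z)\le n\Big(\rho_z\log\frac{ez}{\rho_z}-\frac{\rho_z^4hk}{4\omega}\Big)+o(\lambda_1t_1).
\]
This follows from Proposition~\ref{p.poisson} if $\rho_z\asymp\rho_1$, and from \eqref{e.Z} if $\rho_z=o(\rho_1)$. The expression in parentheses is concave in $\rho_z$, with its maximum at $\rho_1$. Thus
\begin{equation}\label{e.Z1}
\log Z(z)\le t_1+\big(\tfrac34+o(1)\big)\lambda_1t_1 .
\end{equation}
If $\lambda\le L$, this yields $\log N(t)\le t\log(e/\rho)-(\frac14-O(\varepsilon))\lambda t$. Since $\binom nt=(e/\rho)^te^{o(t)}$, part (i) follows.

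If $L\le\lambda\le L^5$, then $\log(u/z)=\varepsilon L+O(\log L)$, and \eqref{e.occ2} gives $\rho_y=O(\rho_1+\sqrt{y/k})$ for $y\le u$. Hence
\[
\log Z(u)=\log Z(z)+n\int_z^u\rho_y\frac{dy}y\le\big(\tfrac34+O(\varepsilon)\big)t_1L+O(t).
\]
As $t_1L\le(L^4/\lambda)^{1/3}t$, this proves (ii).\qed

\section{Families of examples}\label{s.ex}

Throughout this section the hypotheses of Theorem~\ref{t.main} are in force, unless stated otherwise.

\subsection{Random greedy sets}

We use a weighted form of the random greedy process \cite{BB}, with martingale weights in the manner of Johansson \cite{Joh}. The moment estimate is of the type used by Kim and Vu \cite{KV}.

\begin{proposition}\label{p.greedy}
Suppose that $\lambda\le L$, that $u=O(L^{-11})$, and that each element lies in at most $hk/\omega$ rectangles. Suppose also that $\iota=k^{o(1)}$ or $\iota=d$. Then $N(t)\ge\binom nt\exp(-(\frac14+o(1))\lambda t)$.
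\end{proposition}

\begin{proof}
Let $\rho'=(1+1/L)\rho$, $t'=\rho'n$ and $\lambda'=(1+1/L)^3\lambda$. Put $z=\rho'e^{\lambda'+7}=O(u)$, $\zeta=L^{-4}$ and $s=\lceil L^2\rceil$.

\emph{The process.} We maintain a free set $B$ and weights $p$, starting from $B=\emptyset$ and $p\equiv\rho'$. Say that $y$ \emph{conflicts} with $x$ if $y=x$, or if $x,y$ and two elements of $B$ form a rectangle. Let $\eta(x)$ be the total weight of the elements that conflict with $x$. Let $\eta(x,x')$ be the total weight of those that conflict with both $x$ and $x'$.

During $0\le\tau\le1$, each $y$ arrives at rate $p(y)$. On arrival, every element conflicting with $y$ gets weight $0$, and $y$ is added to $B$. Between arrivals, $dp(x)/d\tau=p(x)\eta(x)$. We also \emph{switch off} $x$, setting $p(x)=0$, when $p(x)$ reaches $z$. We switch off a whole coset of $H+K$ as soon as it contains distinct $x,x'\notin B$ with $\eta(x,x')\ge\zeta$. The set $B$ stays free, different cosets evolve independently, and $p(x)$ is a martingale apart from switching off.

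\emph{Moments.} For disjoint sets $S,S'$ of total size $j$, we claim that
\begin{equation}\label{e.spread}
\E\big[\mathbf 1(S\subset B_\tau)\,p_\tau^{S'}\big]\le\tau^{|S|}\rho'^{\,j}e^{\zeta j^2/2}.
\end{equation}
For $r\le\tau$ consider $\Pi_r=p_r^{S'}\prod_{x\in S}(\mathbf 1(x\in B_r)+(\tau-r)p_r(x))$, and let $U=(S\setminus B_r)\cup S'$. Growth of the weights contributes $\Pi_r\sum_{x\in U}\eta(x)$ to the drift. An arrival conflicting with an element of $U$ makes $\Pi_r$ vanish, unless it belongs to $S$. The gain from arrivals in $S$ is cancelled by the decrease of the factors $\tau-r$. By the Bonferroni inequality, the drift is at most $\Pi_r\sum_{\{x,x'\}\subset U}\eta(x,x')\le\Pi_r\zeta j^2/2$. This proves \eqref{e.spread}. By optional stopping, \eqref{e.spread} also holds, with $1$ in place of $\tau^{|S|}$, for subsets of a coset at the moment it is switched off (or at time $1$), using the weights just before switching off.

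Let $\Sigma$ be a sum of terms $p(y)\mathbf 1(S\subset B)$ with $y\notin S$ and $|S|\le4$. For a set $U$, give such a term the \emph{value} $\rho'(\tau\rho')^{|S\setminus U|}$ if $y\notin U$, and $z(\tau\rho')^{|S\setminus U|}$ if $y\in U$. Let $\Sigma^*$ be the maximum total value over $|U|\le5s$. Expand $\Sigma^s$, taking for $U$ the set of elements met in the earlier factors. Since $p\le z$ and $p$ vanishes on $B$, \eqref{e.spread} gives
\begin{equation}\label{e.mom}
\E\Sigma^s\le(e^{13\zeta s}\Sigma^*)^s .
\end{equation}

Two elements lie in $O(k)$ rectangles, and three elements lie in $O(1)$ rectangles. Bound $\eta(x)$ by $p(x)$ plus a sum over the rectangles $e\ni x$ and the elements $y\in e\setminus x$. The terms in which $e\setminus x$ avoids $U$ have total value at most $3\tau^2\lambda'$. The others have total value $O(su+s^2z)=o(1)$. By \eqref{e.mom} and Minkowski's inequality, $\int_0^1\eta(x)\,d\tau$ has $L^s$-norm at most $\lambda'+o(1)$. By Markov's inequality, $p(x)$ reaches $z$ with probability $o(k^{-2})$.

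For distinct $x,x'\notin B$, bound $\eta(x,x')$ by $p(x)+p(x')$ plus a sum over $y\notin\{x,x'\}$ and rectangles $e\ni x,y$ and $e'\ni x',y$, with $x'\notin e$ and $x\notin e'$. We take $\tau=1$ in the values and sort the terms as follows.
\begin{itemize}
\item Those in which $e\setminus x$ meets $U$ have total value $O(s(su+s^2z))$.
\item Of the rest, those with $e'\setminus x'\not\subset U\cup e$ have total value $O(\lambda(u+s\rho))$.
\item Of the rest, $O(s^2k)$ terms have $e'\setminus x'$ meeting $U$. Each has value at most $\rho'^3$.
\item In the remaining terms $e\setminus x=e'\setminus x'$. Let $v$ and $v'$ be the corners opposite $x$ and $x'$ in frames of $e$ and $e'$, and let $w$ be the third common element. Then $2(v'-v)=x-x'$. The pair $vv'$ is a side in both frames. If it has the same type in both, then $vw$ and $v'w$ both have the other type. In any case $v'-v\in D$. This is impossible if $\iota=d$, and otherwise it leaves $O(\iota k)$ terms, each of value at most $\rho'^3$.
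\end{itemize}
Thus $\Sigma^*=O(s^3u)+O(k^{-1/3})=o(\zeta)$. Apply \eqref{e.mom} and a union bound over the at most $k^4$ pairs in a coset. Altogether, each element is switched off with probability $o(k^{-2})$.

\emph{Size and entropy.} It follows that $\E|B_1|=(1-O(1/k))t'$. By \eqref{e.spread}, $\E|B_1|(|B_1|-1)\le e^{2\zeta}t'^2$. Chebyshev's inequality now gives $\P(|B_1|\ge t)\to1$.

The quantity $\rho'\psi(p(x)/\rho')$ has drift $p(x)\eta(x)$, and switching off raises it by at most $\rho'$. By \eqref{e.spread}, $\E[p(x)\eta(x)]\le(3\tau^2+o(1))\lambda\rho'$, and so $\E\psi(p_\tau(x)/\rho')\le(\tau^3+o(1))\lambda$. We also have the identity
\[
p\log(e/p)=p\log(1/\rho')+\rho'-\rho'\psi(p/\rho').
\]
Lemma~\ref{l.var}, with $g$ the law of $B_1$, therefore shows that the entropy of $B_1$ is at least
\[
\E|B_1|\log(1/\rho')+t'-\big(\tfrac14+o(1)\big)\lambda t .
\]
Let $P(j)=N(j)/\binom nj$, which is non-increasing in $j$. Since $\binom nj\le\rho'^{-j}e^{t'}$, the same entropy is at most
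\[
\log(n+1)+\E|B_1|\log(1/\rho')+t'+\E\log P(|B_1|).
\]
Finally, $\log n=o(t)$ and $\E\log P(|B_1|)\le(1-o(1))\log P(t)$. The result follows.
\end{proof}

\subsection{Blow-ups of affine planes}

Each coset of $H+K$ is a grid of cells with $h/d$ rows and $k/d$ columns. A set is free if it has at most one element in each cell and its cells form $C_4$-free bipartite graphs. The following blow-up construction is modelled on those in \cite{KLRS,MS}.

\begin{proposition}\label{p.blow}
Suppose that $du\to0$ and $h/k\to\theta$, and fix $0<\varepsilon\le1$. In each grid reserve $h_0=\lfloor\varepsilon h/d\rfloor$ rows and $k_0=\lfloor\varepsilon k/d\rfloor$ columns. Then at least $((\varepsilon^3c(\theta)-o(1))/u)^t$ free $t$-sets use only reserved rows and reserved columns.
\end{proposition}

\begin{proof}
Fix $0<\sigma<1$ and take a prime $q\sim\rho k/(\varepsilon\sigma)$. Put
\[
\alpha=\lceil h_0/q^2\rceil,\qquad\beta=\lfloor k_0/q^2\rfloor,\qquad r=\lfloor h_0/(\alpha q)\rfloor\le q .
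\]
Then $r\to\infty$, $\beta\sim\varepsilon^3\sigma^2/(du)\to\infty$ and $\alpha/\beta\to\theta$. In $\mathbb F_q^2$ take the $rq$ points on $r$ vertical lines, and the $q^2$ non-vertical lines. In each grid, assign $\alpha$ reserved rows to each point and $\beta$ reserved columns to each line, disjointly. Each incidence gives an $\alpha\times\beta$ \emph{block}. Any union of matchings, one in each block, is $C_4$-free, because the incidence graph is.

A \emph{slot} is a row of a block. There are $(1+o(1))t/\sigma$ slots in all. Choose $t$ of them, then distinct columns for the chosen slots of each block, and then one element of each chosen cell. If $\theta=0$, we choose the slots arbitrarily and have at least $\beta-\alpha$ columns for each. If $\theta>0$, then $\alpha\to\infty$, and we choose a prescribed number $(\sigma+o(1))\alpha$ of slots in each block. In both cases, by Stirling's formula, the $t$-th root of the number of choices is at least
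\[
(1-o(1))\cdot\frac1\sigma(1-\sigma)^{-(1-\sigma)/\sigma}\cdot d\beta\,\exp\int_0^1\log(1-s\theta\sigma)\,ds .
\]
Since $(1-\sigma)^{-(1-\sigma)/\sigma}=e\exp\int_0^1\log(1-s\sigma)\,ds$, optimizing over $\sigma$ finishes the proof.
\end{proof}

\subsection{Mixtures and the proof of sharpness}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Every rectangle has at least $4$ frames. It has at least $8$ if $H=K$, and $24$ if $H=K$ is an elementary abelian $2$-group. So in the three listed cases each element lies in at most $hk/\omega$ rectangles, and Proposition~\ref{p.greedy} gives (i). Proposition~\ref{p.blow} with $\varepsilon=1$ gives (iii). It also gives (ii) when $L^4/\lambda$ is bounded.

It remains to treat $L\le\lambda=o(L^4)$. Fix a small $\varepsilon>0$, and put $t_1=\lfloor t((1-\varepsilon)L/\lambda)^{1/3}\rfloor$ and $\rho_1=t_1/n$. The assumption on $k$ gives $\rho_1^2k=O(L^{-11})$, and $\log(\rho_1k)=L-O(\log L)$. By Proposition~\ref{p.greedy},
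\[
\log N(t_1)\ge t_1\big(\log(1/\rho_1)-L/4-o(L)\big).
\]
Reserve rows and columns as in Proposition~\ref{p.blow}. Their union $W$ has at most $2\varepsilon n$ elements. Every free $t_1$-set has a translate with at most $2\varepsilon t_1$ elements in $W$; delete these elements. Each resulting set arises in at most $\exp(O(\varepsilon t_1L))$ ways. Hence, for some $t_2\le t_1$, the set $G\setminus W$ contains at least $N(t_1)\exp(-O(\varepsilon t_1L))$ free $t_2$-sets.

Add to any of them a set of size $t-t_2\ge\varepsilon t/3$ given by Proposition~\ref{p.blow}. The two parts share no row and no column, so their union is free. Since $\log(u/\rho_1)\ge L$, we obtain
\[
\log N(t)\ge t\log(1/u)+\big(\tfrac34-O(\varepsilon)\big)t_1L-O_\varepsilon(t).
\]
Here $t=o(t_1L)$, so letting $\varepsilon\to0$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.all}]
The integral equals $\lambda/4$ if $\lambda\le L$, and $L-\frac34(L^4/\lambda)^{1/3}$ otherwise. If $u\to0$, apply Theorems~\ref{t.main} and~\ref{t.sharp} with $\omega=1$. Note that $\lambda\le L$ implies $u\le L^{-11}$ here. If $u$ is bounded away from $0$, then $\rho h\to\infty$, so $u\le6$, and also $\lambda\ge L^5$. The proof of Theorem~\ref{t.main}(ii) gives $1\le N(t)\le e^{O(t)}$, while $\log\binom nt=tL+O(t)$.
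\end{proof}

\section{Further research}\label{s.further}

Our lower bounds for $\lambda>L$ require $du\to0$, and we do not determine $N(t)$ in this range for every group. For $H=K=G$, a matching bound up to the extremal scale would give weak Sidon sets of size $n^{1/2-o(1)}$ in all abelian groups, which to our knowledge is open. Even for cyclic groups we do not claim that Theorem~\ref{t.main}(ii) is sharp when $\lambda\asymp L$, since the mixtures above need many rows.

When $H\cap K$ is trivial, three finer questions remain. The first is the term $O(t)$ in Theorem~\ref{t.main}(ii), which matters when $\lambda\asymp L^4$. The second is the value of $N(t)^{1/t}$ when $u$ is of constant order. The third is the range in which $k$ is within a polylogarithmic factor of $h^2$. There Theorem~\ref{t.main} applies, but our analysis of the greedy process does not.

\end{document}
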